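\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sh}[1]{\langle #1 \rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\len}{length}

\begin{document}
\title[Cartan determinants, cycles, and coverings]{Cartan determinants, short cycles, and triangular coverings of artinian rings}
\author{Claude}
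\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan determinant conjecture asserts that a left artinian ring of finite global dimension has Cartan determinant $1$. We prove it for two classes of rings. The first consists of the rings having a triangular Galois covering with residually finite group; this extends the known results for graded rings to noncommutative grading groups. The second consists of the rings whose quiver has no oriented cycle of length at most $2(d+1)(\ell-1)$, where $d$ is the global dimension and $\ell$ is the Loewy length. Neither result needs a base field or any restriction on the characteristic or the residue division rings. The general conjecture is not settled here.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $R$ be a left artinian ring, with simple left modules $S_1, \dots, S_n$ and projective covers $P_1, \dots, P_n$. Its \emph{Cartan matrix} $C_R$ has $(i,j)$ entry equal to the composition multiplicity $[P_j : S_i]$. Eilenberg observed that $\det C_R = \pm 1$ when the global dimension is finite~\cite{Ei}. The \emph{Cartan determinant conjecture} predicts that the value $-1$ never occurs.

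Let us recall what is known. Zacharia proved the conjecture for Artin algebras of global dimension two~\cite{Za}. It also holds for left serial rings~\cite{BFVZ} and for quasi-hereditary rings~\cite{BF}. Very recently, Enomoto proved it for representation-finite algebras over an algebraically closed field~\cite{En}, and Chen and Guo extended this to representation-finite Artin algebras~\cite{CG}. Further references may be found in~\cite{LSZ}.

The work closest to ours concerns gradings. Wilson proved the conjecture for positively graded algebras whose positive part is the radical~\cite{Wi}. Such an algebra has a matrix Hilbert series $h(t)$ that is invertible over $\Z[t]$. Thus $\det h(t)$ is constant, and one compares its values at $t = 0$ and $t = 1$. Fuller and Zimmermann-Huisgen carried this argument over to artinian rings with suitable filtrations~\cite{FZ}. Saor\'in constructed the corresponding matrix for rings graded by a monoid, and deduced the conjecture for suitable gradings by aperiodic commutative monoids~\cite{Sa}. Commutativity is essential in all of these arguments, since they take a determinant over the monoid ring.

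The aim of this paper is to compute the sign without such a determinant. The gradings that come from covering theory are by fundamental groups, which are seldom abelian. Suppose that $R = \bigoplus_{g \in \Gamma} R_g$ is graded by a group $\Gamma$, with $R_g$ contained in the radical for all $g \neq 1$. Every path in the quiver of $R$ then has a degree in $\Gamma$. We call the grading \emph{triangular} if no oriented cycle has degree $1$; equivalently, the quiver of the associated Galois covering has no oriented cycles. Precise definitions are given in Section~\ref{sec:hilbert}.

We now state our main theorems.

\begin{theorem}
\label{thm:main1}
(Theorem~\ref{thm:triangular})
Let $R$ be a left artinian ring of finite global dimension. If $R$ has a triangular grading by a residually finite group, then $\det C_R = 1$.
\end{theorem}

\noindent Wilson's theorem is the case of a positive grading by $\Z$. By Mal'cev's theorem, $\Gamma$ may be any finitely generated linear group. Example~\ref{ex:heisenberg} gives an algebra of finite global dimension that has a triangular grading by the Heisenberg group but none by an abelian group.

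Our second theorem places a condition only on the short cycles, and its first part requires no grading. We call a group \emph{residually odd} if each nonidentity element survives in some finite quotient of odd order.

\begin{theorem}
\label{thm:main2}
(Theorem~\ref{thm:short}, Corollary~\ref{cor:girth})
Let $R$ be a left artinian ring of global dimension $d < \infty$ and Loewy length $\ell$, and put $L = 2(d+1)(\ell-1)$. Then $\det C_R = 1$ in each of the following cases.
\begin{enumerate}
\item The quiver of $R$ has no oriented cycle of length at most $L$.
\item $R$ is graded by a residually odd group, and no oriented cycle of length at most $L$ has degree $1$.
\end{enumerate}
\end{theorem}

Both proofs express the sign as a sum over cycles. For Theorem~\ref{thm:main2} we use an elementary congruence modulo $4$ between an invertible integer matrix and its inverse, proved in Section~\ref{sec:congruence}. The expression occurring there is a close relative of the sign-gyration invariant of Kim, Roush, and Wagoner in symbolic dynamics~\cite{KRW, KR}. For Theorem~\ref{thm:main1} we use the topological Dennis trace, which distributes the sign among the conjugacy classes of $\Gamma$. Oliver's computation of the Whitehead groups of the symmetric groups~\cite{Ol} shows that for a finite group, the identity class alone determines the sign. This step is modeled on the use of Swan's theorem and finite quotients in the study of Hattori--Stallings ranks; see~\cite{Ba}.

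We emphasize that these results fall short of the full conjecture. Our methods give no information about a ring that has short cycles and no nontrivial grading.

\section{Matrix Hilbert series of group-graded rings}
\label{sec:hilbert}

In this section we fix notation and record the facts about matrix Hilbert series that we need. The construction is that of Saor\'in~\cite{Sa}. We include the details because we must keep track of the supports of the matrix and of its inverse.

Throughout, $R$ is a left artinian ring of global dimension $d < \infty$, its Jacobson radical is $J$, and $\ell$ is the least integer with $J^\ell = 0$. A \emph{grading} of $R$ by a group $\Gamma$ always means a ring grading $R = \bigoplus_{g \in \Gamma} R_g$ such that $R_g \subseteq J$ for all $g \neq 1$. The trivial group is allowed.

Given a grading, the ideal $J$ is homogeneous and $R_1/J_1 \cong R/J$. Since $J_1$ is nilpotent, we may choose orthogonal primitive idempotents $e_1, \dots, e_n \in R_1$ with $P_i = Re_i$. Let $e = \sum e_i$. Replacing $R$ by the Morita equivalent graded ring $eRe$ does not change $C_R$, $d$, or $\ell$. So we assume from now on that $e = 1$.

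\begin{definition}
The \emph{quiver} of the graded ring $R$ has vertices $1, \dots, n$, with one arrow from $i$ to $j$ of degree $g$ whenever $e_i (J/J^2)_g\, e_j \neq 0$. The \emph{degree} of a path is the product of the degrees of its arrows, taken from left to right. An \emph{oriented cycle} is any closed path of positive length; it may repeat vertices and arrows. The grading is \emph{triangular} if no oriented cycle has degree $1$.
\end{definition}

\noindent The quiver is finite, because $J/J^2$ has finite length as a left module.

For a graded left module $M$ and $g \in \Gamma$, define the shift $M\sh{g}$ by $M\sh{g}_x = M_{xg^{-1}}$. The simple module $S_i = P_i/JP_i$ is concentrated in degree $1$. If $M$ is finitely generated and graded, then each layer $J^mM/J^{m+1}M$ is a finite direct sum of modules $S_i\sh{g}$. We may therefore define a column vector $h_M \in (\Z\Gamma)^n$ by
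\[
(h_M)_i = \sum_{g \in \Gamma} \len_{e_iR_1e_i}(e_iM_g)\, g.
\]
It is additive on short exact sequences, and $h_{M\sh{g}} = h_M\, g$. The \emph{matrix Hilbert series} of $R$ is the matrix $h \in M_n(\Z\Gamma)$ whose $j$th column is $h_{P_j}$. If $\epsilon \colon \Z\Gamma \to \Z$ is the augmentation, then $\epsilon(h) = C_R$.

Lifting homogeneous generators of $M/JM$ gives a graded projective cover of $M$ by a finite sum of modules $P_i\sh{g}$. Hence $S_j$ has a minimal graded projective resolution. This resolution remains minimal when the grading is forgotten, so its length is at most $d$. Let $b(m,i,j,g)$ be the multiplicity of $P_i\sh{g}$ in its $m$th term, and define $q \in M_n(\Z\Gamma)$ by
\[
q_{ij} = \sum_{m,g} (-1)^m\, b(m,i,j,g)\, g.
\]

\begin{lemma}
\label{lem:hilbert}
Keep the notation above.
\begin{enumerate}
\item We have $hq = I$. If $\Gamma$ is residually finite, then also $qh = I$.
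\item If $g$ has a nonzero coefficient in $(h-I)_{ij}$, then there is a path from $i$ to $j$ of degree $g$ whose length lies between $1$ and $\ell - 1$.
\item If $g$ has a nonzero coefficient in $(q-I)_{ij}$, then there is a path from $i$ to $j$ of degree $g$ whose length lies between $1$ and $d(\ell - 1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Additivity applied to the resolution of $S_j$ gives $h_{S_j} = \sum_i h_{P_i}\, q_{ij}$. Since $h_{S_j}$ is the $j$th standard basis vector, $hq = I$. If $G$ is a finite quotient of $\Gamma$, then one-sided inverses in the finite-dimensional algebra $M_n(\mathbb{Q}G)$ are two-sided. So $qh - I$ maps to zero in $M_n(\Z G)$. When $\Gamma$ is residually finite, we can choose $G$ so that the finite support of $qh - I$ injects into $G$. Thus $qh = I$.

(2) The hypothesis implies that $e_iJ_ge_j \neq 0$, and we show that this condition alone yields the required path. Choose $m$ with $1 \leq m \leq \ell - 1$ and $e_i(J^m/J^{m+1})_g\,e_j \neq 0$. This group is additively generated by products $r_1 \cdots r_m$ of homogeneous elements $r_s \in e_{i_{s-1}} J e_{i_s}$, where $i_0 = i$, $i_m = j$, and the degrees multiply to $g$. Some such product lies outside $J^{m+1}$. None of its factors lies in $J^2$, so they determine a path of length $m$ and degree $g$.

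(3) We claim that if $P_i\sh{g}$ occurs in the $m$th term of the resolution of $S_j$, then there is a path from $i$ to $j$ of degree $g$ with length between $m$ and $m(\ell-1)$. This is clear for $m = 0$, where the term is $P_j$. Let $m \geq 1$. By minimality, the generator of $P_i\sh{g}$ maps to a nonzero element of the radical of the preceding term. It has a nonzero component in some summand $P_{i'}\sh{g'}$, and this component lies in $e_i J_{g g'^{-1}} e_{i'}$. The claim follows from the proof of (2) and induction. Since the $0$th terms contribute exactly $I$ to $q$, this proves (3).
\end{proof}

\section{A congruence for the determinant}
\label{sec:congruence}

The determinant of an invertible integer matrix is determined by its residue modulo $4$. In this section we compute that residue by a formula of degree at most four in the entries of the matrix and its inverse. As noted in the introduction, similar sums occur in~\cite{KRW, KR}; the proof below does not use those papers.

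\begin{proposition}
\label{prop:congruence}
Let $C \in \GL_r(\Z)$ and $D = C^{-1}$. Then
\[
\det C \equiv 1 + 2(\sigma_1 + \sigma_2 + \sigma_3) \pmod 4,
\]
where
\begin{align*}
\sigma_1 &= \sum_{x,y} C_{xy} \binom{D_{yx}}{2}, \\
\sigma_2 &= \sum_{x<z,\ y<w} C_{xw} D_{wz} C_{zy} D_{yx}, \\
\sigma_3 &= \sum_{x<z,\ y<w} C_{xw} D_{wx} C_{zy} D_{yz}.
\end{align*}
Here $\binom{a}{2} = a(a-1)/2$ for every integer $a$.
\end{proposition}

\begin{proof}
Put $\delta = \det C = \det D = \pm 1$, and let $v_1, \dots, v_r$ be the standard basis of $\Z^r$. Order the basis of $\Sym^2 \Z^r$ so that the squares $v_x^2$ come first, followed by the products $v_xv_z$ with $x<z$. This divides the matrices $\Sym^2 C$ and $\Sym^2 D$ into four blocks.

For $x<z$ and $y<w$, the coefficient of $v_xv_z$ in $(Cv_y)(Cv_w)$ is $C_{xy}C_{zw} + C_{xw}C_{zy}$. So the lower right block of $\Sym^2 C$ is
\[
\Lambda^2 C + 2N, \qquad \text{where } N_{(x,z),(y,w)} = C_{xw}C_{zy}.
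\]
The upper left block of $\Sym^2 D$ has entries $D_{yx}^2$. It therefore equals $D + 2B$, where $B_{yx} = \binom{D_{yx}}{2}$.

The matrices $\Sym^2 C$ and $\Sym^2 D$ are mutually inverse, and $\det \Sym^2 C = \delta^{r+1}$. Jacobi's identity for complementary minors now gives
\begin{equation}
\label{eq:jacobi}
\det(\Lambda^2 C + 2N) = \delta^{r+1} \det(D + 2B).
\end{equation}
For integer matrices $X$ and $Y$ with $X$ invertible over $\Z$, we have
\[
\det(X + 2Y) \equiv (\det X)\bigl(1 + 2 \tr(X^{-1}Y)\bigr) \pmod 4.
\]
Apply this to both sides of \eqref{eq:jacobi}, and cancel $\det \Lambda^2 C = \delta^{r-1} = \delta^{r+1}$. We obtain
\[
1 + 2 \tr\bigl((\Lambda^2 D) N\bigr) \equiv \delta \bigl(1 + 2\tr(CB)\bigr) \pmod 4.
\]
Finally, $\tr(CB) = \sigma_1$ and
\[
\tr\bigl((\Lambda^2 D) N\bigr) = \sum_{x<z,\ y<w} (D_{yx}D_{wz} - D_{yz}D_{wx})\, C_{xw}C_{zy} = \sigma_2 - \sigma_3.
\]
The result follows.
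\end{proof}

\begin{definition}
Let $C \in \GL_r(\Z)$ and $D = C^{-1}$. An \emph{alternating cycle} of $C$ is a quadruple of indices $(x,y,z,w)$, not all equal, such that $C_{xy}D_{yz}C_{zw}D_{wx} \neq 0$.
\end{definition}

\begin{corollary}
\label{cor:alternating}
Suppose that $C \in \GL_r(\Z)$ has all diagonal entries equal to $1$ and has no alternating cycle. Then $\det C = 1$.
\end{corollary}

\begin{proof}
Considering the quadruple $(x,y,x,y)$, we see that $C_{xy}D_{yx} = 0$ for $x \neq y$. Hence $1 = (CD)_{xx} = D_{xx}$ for all $x$, and every term of $\sigma_1$ is zero. A nonzero term of $\sigma_2$ would give an alternating cycle $(x,w,z,y)$, since $x \neq z$. A nonzero term of $\sigma_3$ would have $w = x$ and $y = z$, which is incompatible with $x<z$ and $y<w$. So $\det C \equiv 1 \pmod 4$ by Proposition~\ref{prop:congruence}.
\end{proof}

\section{Rings without short cycles}
\label{sec:short}

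We now prove Theorem~\ref{thm:main2}. We apply Corollary~\ref{cor:alternating} to the Cartan matrix of a finite covering of $R$, and then use the fact that a Galois covering of odd degree does not change the sign of the determinant.

\begin{theorem}
\label{thm:short}
Let $R$ be a left artinian ring of global dimension $d<\infty$ and Loewy length $\ell$, graded by a residually odd group $\Gamma$. Suppose that no oriented cycle of length at most $L = 2(d+1)(\ell-1)$ has degree $1$. Then $\det C_R = 1$.
\end{theorem}

\begin{proof}
There are finitely many oriented cycles of length at most $L$. Since a subgroup of a finite product of groups of odd order has odd order, there is a finite quotient $G$ of $\Gamma$, of odd order, in which all of their degrees are nontrivial. Regrading $R$ by $G$, we may assume that $\Gamma = G$.

Let $C$ and $D$ be the integer matrices of left multiplication by $h$ and $q$ on $(\Z G)^n$, in the basis indexed by $\{1, \dots, n\} \times G$. By Lemma~\ref{lem:hilbert}(1), $D = C^{-1}$. The entry of $C - I$ in position $((i,a),(j,b))$ is the coefficient of $ab^{-1}$ in $(h - I)_{ij}$. If it is nonzero, then Lemma~\ref{lem:hilbert}(2) provides a path from $i$ to $j$ of degree $ab^{-1}$ with length between $1$ and $\ell-1$. The same holds for $D - I$, with the bound $d(\ell-1)$.

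A nonzero diagonal entry of $C - I$ would thus give an oriented cycle of degree $1$ and length at most $\ell - 1 \leq L$. So the diagonal entries of $C$ equal $1$. Suppose that $C$ has an alternating cycle. Assign a path as above to each of its steps between distinct indices, and a trivial path to each remaining step. The concatenation of these four paths is an oriented cycle of length at most
\[
2(\ell-1) + 2d(\ell-1) = L.
\]
Its degree is a telescoping product equal to $1$, contrary to hypothesis. Therefore $\det C = 1$ by Corollary~\ref{cor:alternating}.

It remains to compare $\det C$ with $\det C_R$. By Burnside's theorem, a group of odd order has no nontrivial real-valued irreducible character. Hence
\[
\mathbb{R}G \cong \mathbb{R} \times \prod_s M_{m_s}(\mathbb{C}),
\]
where the projection to the first factor is the augmentation. This splits $(\mathbb{R}G)^n$ into $h$-invariant summands. On the first, $h$ acts by $C_R$. On each of the others it acts by an invertible complex linear map, whose real determinant is positive. So $\det C_R$ has the same sign as $\det C$. Since $\det C_R = \pm 1$, we are done.
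\end{proof}

Taking $\Gamma$ to be trivial gives the following.

\begin{corollary}
\label{cor:girth}
Let $R$ be a left artinian ring of global dimension $d < \infty$ and Loewy length $\ell$. If every oriented cycle in the quiver of $R$ has length greater than $2(d+1)(\ell-1)$, then $\det C_R = 1$. \qed
\end{corollary}

\section{Rings with triangular coverings}
\label{sec:triangular}

The last step of the preceding proof fails for coverings of even degree. For instance, the unit $-1$ acts on $\Z G$ with determinant $1$ whenever $|G|$ is even. In this section we replace the determinant of the covering by a finer invariant, which works for every finite group.

We begin with some definitions. A \emph{pointed monoid} is a monoid $\Pi$ with an absorbing element $0$; homomorphisms are required to preserve $0$ and $1$. Let $\Z(\Pi)$ be the monoid ring of $\Pi$ modulo the span of the absorbing element. Let $\overline{\Pi}$ be the quotient of $\Pi$ by the equivalence relation generated by $xy \sim yx$, regarded as a pointed set with base point $[0]$. Finally, let $H(\Pi)$ be the $\F_2$-vector space with basis $\overline{\Pi}$, modulo the span of $[0]$.

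Let $\Sph$ denote the sphere spectrum. The suspension spectrum $\Sph(\Pi)$ of the pointed set $\Pi$ is a connective ring spectrum with $\pi_0 \Sph(\Pi) = \Z(\Pi)$. We use the following standard facts, for which~\cite{DGM} is a general reference.
\begin{enumerate}
\item[(a)] For a connective ring spectrum $A$, the natural map $K_1(A) \to K_1(\pi_0A)$ is an isomorphism~\cite{Wa1}.
\item[(b)] There is a natural trace map $K(A) \to \THH(A)$. For $A = \Sph$, the composite $\Sph \to K(\Sph) \to \THH(\Sph) \simeq \Sph$ is an equivalence~\cite{Wa2, BHM}.
\item[(c)] $\THH(\Sph(\Pi))$ is naturally equivalent to the suspension spectrum of the cyclic bar construction $N^{\mathrm{cy}}(\Pi)$; see~\cite[Section~7]{HM}. This is the pointed simplicial set whose $m$-simplices form the smash power $\Pi^{\wedge(m+1)}$, and whose face maps multiply cyclically adjacent entries.
\end{enumerate}
The next lemma contains everything that we need from them.

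\begin{lemma}
\label{lem:theta}
There is a homomorphism $\theta \colon K_1(\Z(\Pi)) \to H(\Pi)$, natural in the pointed monoid $\Pi$, such that $\theta(-1) = [1]$ when $\Pi = \{0,1\}$.
\end{lemma}

\begin{proof}
The rule $x_0 \wedge \dots \wedge x_m \mapsto [x_0 \cdots x_m]$ is unchanged by the face and degeneracy maps. It therefore defines a natural pointed map from $N^{\mathrm{cy}}(\Pi)$ to the discrete set $\overline{\Pi}$. The suspension spectrum of $\overline{\Pi}$ is a wedge of copies of $\Sph$, and $\pi_1\Sph = \Z/2$, so its first homotopy group is $H(\Pi)$. Let $\theta$ be the composite
\[
K_1(\Z(\Pi)) \cong K_1(\Sph(\Pi)) \longrightarrow \pi_1 \THH(\Sph(\Pi)) \longrightarrow H(\Pi)
\]
obtained from (a), (b), and (c). When $\Pi = \{0,1\}$, the last map is an isomorphism, and the trace is surjective on $\pi_1$ by (b). Since $K_1(\Z) = \{\pm 1\}$, it follows that $\theta(-1) = [1]$.
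\end{proof}

Fix $n \geq 1$. For a group $G$, let $\Pi_G$ be the pointed monoid consisting of $0$, $1$, and all triples $(i,g,j)$ with $1 \leq i,j \leq n$ and $g \in G$. The product $(i,g,j)(i',g',j')$ is $(i,gg',j')$ if $j = i'$, and is $0$ otherwise. Sending $(i,g,j)$ to $(0, gE_{ij})$ gives an isomorphism of rings
\[
\Z(\Pi_G) \cong \Z \times M_n(\Z G),
\]
which we treat as an identification.

Let $T \subseteq \Pi_G$ be the set of triples $(i,1,i)$. For $x,y \in \Pi_G$, we have $xy \in T$ if and only if $yx \in T$. So the characteristic function of $T$ induces a linear functional $\tau \colon H(\Pi_G) \to \F_2$. For $U \in \GL_n(\Z G)$, the pair $(1,U)$ is a unit of $\Z(\Pi_G)$, and we define
\[
\theta_G(U) = \tau\bigl(\theta(1,U)\bigr) \in \F_2.
\]
Since $K_1$ respects finite products and is Morita invariant, $\theta_G(U)$ depends only on the class of $U$ in $K_1(\Z G)$.

\begin{proposition}
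\label{prop:finite}
Let $G$ be a finite group and $U \in \GL_n(\Z G)$. Then
\[
\det \epsilon(U) = (-1)^{\theta_G(U)}.
\]
\end{proposition}

\begin{proof}
Both sides depend only on the class of $U$ in $K_1(\Z G)$. Neither side changes if $G$ is embedded in a larger group $G'$. For the right side this follows from the naturality of $\theta$, because the preimage of $T \subseteq \Pi_{G'}$ is $T \subseteq \Pi_G$.

Embed $G$ in a symmetric group $\mathfrak{S}_m$. The Whitehead group of $\mathfrak{S}_m$ is trivial~\cite[Chapter~14]{Ol}; that is, every class in $K_1(\Z\mathfrak{S}_m)$ is represented by a unit $\pm \sigma$ with $\sigma \in \mathfrak{S}_m$. Now embed $\mathfrak{S}_m$ diagonally in $\mathfrak{S}_m \times \mathfrak{S}_m \subseteq \mathfrak{S}_{2m}$. The image of $\sigma$ is even. It lies in the commutator subgroup of $\mathfrak{S}_{2m}$, and so is trivial in $K_1(\Z\mathfrak{S}_{2m})$. We are therefore reduced to the cases $U = I$ and $U = \operatorname{diag}(-1,1,\dots,1)$. The first is trivial.

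In the second case, $(1,U)$ is the unit $u = 1 - 2f$, where $f$ is the idempotent triple $(1,1,1)$. This unit is defined over the pointed submonoid $\{0,1,f\}$, and there we can write $\theta(u) = \alpha[1] + \beta[f]$ with $\alpha, \beta \in \F_2$. Consider the two homomorphisms $\{0,1,f\} \to \{0,1\}$. The one with $f \mapsto 0$ sends $u$ to $1$, so $\alpha = 0$. The one with $f \mapsto 1$ sends $u$ to $-1$, so $\alpha + \beta = 1$ by Lemma~\ref{lem:theta}. Thus $\theta(u) = [f]$ and $\theta_G(U) = 1$, as required.
\end{proof}

We can now prove Theorem~\ref{thm:main1}.

\begin{theorem}
\label{thm:triangular}
Let $R$ be a left artinian ring of finite global dimension with a triangular grading by a residually finite group $\Gamma$. Then $\det C_R = 1$.
\end{theorem}

\begin{proof}
Let $\Pi \subseteq \Pi_\Gamma$ consist of $0$, $1$, and those triples $(i,g,j)$ for which there is a path of positive length from $i$ to $j$ of degree $g$. Since paths can be concatenated, $\Pi$ is a pointed submonoid. Because the grading is triangular, $\Pi$ contains no triple $(i,1,i)$.

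By Lemma~\ref{lem:hilbert}(2) and (3), the elements $(1,h)$ and $(1,q)$ of $\Z(\Pi_\Gamma)$ belong to the subring $\Z(\Pi)$. They are mutually inverse by Lemma~\ref{lem:hilbert}(1). So $(1,h)$ is a unit of $\Z(\Pi)$, and we may write
\[
\theta(1,h) = [x_1] + \dots + [x_m] \in H(\Pi)
\]
for finitely many elements $x_1, \dots, x_m \in \Pi$.

Whenever $x_s$ has the form $(i,g,i)$, we have $g \neq 1$. Choose a homomorphism $\pi$ from $\Gamma$ onto a finite group $G$ that kills none of these finitely many elements $g$. The induced homomorphism $\Pi \to \Pi_G$ sends no $x_s$ into $T$. By the naturality of $\theta$, we get $\theta_G(\pi(h)) = 0$. Since $\epsilon(\pi(h)) = C_R$, Proposition~\ref{prop:finite} gives $\det C_R = 1$.
\end{proof}

\begin{remark}
The proof makes no assumption on $K_1(\Z\Gamma)$, and $\Gamma$ may have torsion. Note also that the coarsened grading by $G$ is not triangular unless the quiver is acyclic, since some power of every cycle has degree $1$ in $G$. This is why $\theta(1,h)$ must be computed over $\Pi$ before the finite quotient is chosen.
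\end{remark}

We end with an example showing that noncommutative groups give triangular gradings to algebras for which abelian groups do not. It is kept small, so its determinant could of course be computed directly.

\begin{example}
\label{ex:heisenberg}
Let $k$ be a field. Let $Q$ be the quiver with arrows $a_1, a_3$ from vertex $1$ to vertex $2$ and arrows $a_2, a_4$ from $2$ to $1$. Let $A_0$ be the quotient of $kQ$ by all paths $a_ra_s$ with $r>s$. The paths with strictly increasing indices form a basis of $A_0$, and the longest is $w = a_1a_2a_3a_4$. Since $A_0$ is a quadratic monomial algebra, the $m$th terms of the minimal resolutions of its simple modules are indexed by the paths of length $m$ with strictly decreasing indices. So $A_0$ has global dimension $4$.

Define $A$ on the same basis by setting $a_3a_2 = w$ and leaving all other products of basis elements unchanged. This multiplication is associative, because $w$ is annihilated on both sides by every nontrivial path, and neither $a_2$ nor $a_3$ occurs in a product of two nontrivial paths. The associated graded algebra of $A$ for the radical filtration is $A_0$. Hence $A$ has global dimension at most $4$.

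Let $\Gamma$ be the integral Heisenberg group, generated by $x$, $y$, and a central element $z$ with $yx = xyz$. Giving $a_1, a_2, a_3, a_4$ the degrees $1, x, y, z$ defines a grading of $A$. A cycle containing $a_2$ or $a_3$ has nontrivial degree in $\Gamma/\langle z \rangle \cong \Z^2$. Every other cycle has degree $z^m$ for some $m \geq 1$. So this grading is triangular, and $\Gamma$ is residually finite.

On the other hand, consider any grading of $A$ by an abelian group. After conjugating by a unit, we may assume that the two vertex idempotents are homogeneous. The grading passes to $A_0$. There, the span of $a_1$ consists of the elements of $e_1(J/J^2)e_2$ annihilated on the left by the radical. Similarly, the span of $a_4$ consists of the elements of $e_2(J/J^2)e_1$ annihilated on the right. Both spans are therefore homogeneous. The kernel of the multiplication map
\[
e_1(J/J^2)e_2 \otimes_k e_2(J/J^2)e_1 \longrightarrow e_1(J^2/J^3)e_1
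\]
is spanned by $a_3 \otimes a_2$. Take $k$ to be a prime field, so that the grading is automatically $k$-linear. Then this kernel is homogeneous, and comparing components shows that the spans of $a_3$ and $a_2$ are homogeneous as well.

Choose homogeneous lifts $\tilde a_r \in A$ of the four arrows, with the same endpoints, and let $g_r$ be their degrees. The only basis paths of length at least two between distinct vertices are $a_1a_2a_3$ and $a_2a_3a_4$. It follows that $\tilde a_3 \tilde a_2 = w = \tilde a_1 \tilde a_2 \tilde a_3 \tilde a_4$. Thus $g_3g_2 = g_1g_2g_3g_4$, and so $g_1g_4 = 1$. The cycle $a_1a_4$ has degree $1$, and the grading is not triangular.
\end{example}

\end{document}
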